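\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal boundary regularity for the logarithmic Laplacian\\ via an approximate mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hern\'andez-Santamar\'ia, L\'opez R\'ios, and Salda\~na on the optimal boundary decay of solutions to the Dirichlet problem for the logarithmic Laplacian. An approximate mean value formula and Gronwall's inequality replace the barriers and the Kelvin transform. The method also yields a global modulus of continuity and the Hopf-type lemma.
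\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq1$, be open and bounded, and let $f\in L^\infty(\Omega)$. This note concerns the behavior near $\partial\Omega$ of bounded solutions of
\begin{align}\label{DP}
L_\Delta u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega.
\end{align}
The operator $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW19}. It has symbol $2\ln|\xi|$ and is given by
\begin{align}\label{L:def}
L_\Delta v(x):=c_N\int_{|z|<1}\frac{v(x)-v(x+z)}{|z|^N}\,dz-c_N\int_{|z|\geq1}\frac{v(x+z)}{|z|^N}\,dz+\rho_Nv(x),
\end{align}
with constants $c_N$ and $\rho_N$ recalled in the Notation below. Regularity for \eqref{DP} is measured with the functions
\begin{align*}
\ell(r):=\frac{1}{|\ln(\min\{r,0.1\})|},\qquad d(x):=\dist(x,\R^N\setminus\Omega).
\end{align*}

Interior continuity for equations with such weakly singular kernels is studied in \cite{KM17,CS24,JKW}. At the boundary, Chen and Weth \cite[Theorem 1.11]{CW19} obtained $|u|\leq C\ell^\tau(d)$ for every $\tau<\frac12$ in Lipschitz domains with uniform exterior spheres. For related subordinate Brownian motions, the exponent $\frac12$ appears in the Green function estimates of Kim and Mimica \cite{KM14}. The endpoint $\tau=\frac12$ for \eqref{DP} was reached, and shown to be optimal, by Hern\'andez-Santamar\'ia, L\'opez R\'ios, and Salda\~na \cite{HLS}.

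Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{HLS}. As in that paper, the \emph{uniform exterior sphere condition} with radius $\delta>0$ means that each $x_0\in\partial\Omega$ admits a point $y_0$ with $\overline{B_\delta(y_0)}\cap\overline\Omega=\{x_0\}$.

\begin{theorem}\label{main:thm}
Assume that the bounded open set $\Omega\subset\R^N$ satisfies the uniform exterior sphere condition with radius $\delta$. If $f\in L^\infty(\Omega)$ and $u\in L^\infty(\R^N)$ is a weak solution of \eqref{DP}, then $u\in C(\R^N)$ and
\begin{align}\label{main:est}
|u(x)|\leq C\big(\|u\|_\infty+\|f\|_\infty\big)\,\ell^{\frac12}(d(x))\qquad\text{for all }x\in\Omega,
\end{align}
where $C$ depends only on $N$, $\delta$, and $|\Omega|$.
\end{theorem}

In \cite{HLS} the solution is also assumed to lie in the energy space $\mathbb H(\Omega)$; we do not need this. The proof given there computes the logarithmic Laplacian of an explicit barrier, first on an interval and then on a half ball, and checks that the barrier has finite energy. It then develops a Kelvin transform for $L_\Delta$ and concludes by scaling, using the maximum principle in small domains and the continuity theorem of \cite{CW19}. Recently, Sen \cite{Sen} has built on this result to show that $u/\ell^{\frac12}(d)$ is log-H\"older continuous in $C^{1,1}$ domains. That paper contains a variant of the argument with a radial barrier, which also goes through the Kelvin transform, see \cite[Lemmas 4.1 and 4.5]{Sen}.

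Our proof uses no barrier and no fact about $L_\Delta$ other than \eqref{L:def}. It has two steps. First, by touching $u$ with a cone, we show that
\begin{align}\label{mv:intro}
|\ln r|\,u(x)=\frac{c_N}{2}\int_{\R^N}\frac{u(x+z)}{\max\{|z|,r\}^N}\,dz+O(1)\qquad\text{if }B_r(x)\subset\Omega\text{ and }r<1.
\end{align}
Dividing by $|\ln r|$ exhibits $u$ as a locally uniform limit of continuous functions in $\Omega$. Second, we take $r=d(x)$ and move the center of the integral to a nearest boundary point. Since $u$ vanishes on at least about one half of each small sphere around that point, the function $m(t):=\sup_{\{d\leq e^{-t}\}}|u|$ satisfies
\begin{align}\label{gronwall:intro}
t\,m(t)\leq C+\frac12\int_0^tm(\tau)\,d\tau.
\end{align}
Gronwall's argument gives $m(t)\leq Ct^{-\frac12}$, which is \eqref{main:est}.

The first step has several antecedents. Evaluating a nonlocal equation at an extremum of a perturbed solution is a standard device, see \cite{Sil06}, and the perturbation by a cone is that of Ekeland's principle \cite{Eke74}. The closest estimates to \eqref{mv:intro} that we know are the two halves of the Harnack inequality in \cite[(3.2) and (3.3)]{Sen}, the first of which comes from \cite{BRSS}. They exploit the same large coefficient $|\ln r|$, and they compare $|\ln r|\,u$ with a weighted integral of $u\geq0$ up to multiplicative constants. We need the exact constant in \eqref{mv:intro}, because it determines the exponent. In the second step, the exponent arises from the identity $t\cdot t^{-\frac12}=\frac12\int_0^t\tau^{-\frac12}\,d\tau$, which is also the cancellation behind the barrier of \cite{HLS}.

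By reversing the inequalities we recover the Hopf-type lemma \cite[Theorem 1.4]{HLS}, which we state directly in the interior ball. It shows that the exponent in \eqref{main:est} cannot be increased.

\begin{theorem}\label{hopf:thm}
Let $B\subset\R^N$ be an open ball and let $v\in C(\R^N)\cap L^1_0(\R^N)$ satisfy $v\geq0$, $v\not\equiv0$, and $\cE_L(v,\varphi)\geq0$ for every nonnegative $\varphi\in C_c^\infty(B)$. Then, for some $c>0$,
\begin{align*}
v(x)\geq c\,\ell^{\frac12}(\dist(x,\partial B))\qquad\text{for all }x\in B.
\end{align*}
\end{theorem}

Formula \eqref{mv:intro} is proved in Section~\ref{mv:sec} and Theorem~\ref{main:thm} in Section~\ref{bd:sec}. Section~\ref{app:sec}, on which the main theorem does not depend, contains a global modulus of continuity and the proof of Theorem~\ref{hopf:thm}.

\subsection*{Notation}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $S_1:=\partial B_1$. The area of $S_1$ is $\sigma_N=2\pi^{\frac N2}/\Gamma(\frac N2)$, and $\mu$ is the uniform probability measure on $S_1$ (for $N=1$ it gives mass $\frac12$ to each of $\pm1$). The constants in \eqref{L:def} are
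\begin{align*}
c_N=\frac{2}{\sigma_N},\qquad \rho_N=2\ln2+\frac{\Gamma'(\frac N2)}{\Gamma(\frac N2)}+\Gamma'(1),\qquad\text{and we put}\quad b_N:=\frac{\rho_N}{2}+\frac1N.
\end{align*}

Let $L^1_0(\R^N)$ be the space of measurable $v$ with $\int_{\R^N}|v(x)|(1+|x|)^{-N}dx<\infty$. For $v\in L^1_0(\R^N)$ and $\varphi\in C_c^\infty(\R^N)$, the integrals in
\begin{align*}
\cE_L(v,\varphi):={}&\frac{c_N}{2}\iint_{|x-y|<1}\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^N}\,dx\,dy\\
&-c_N\iint_{|x-y|\geq1}\frac{v(x)\varphi(y)}{|x-y|^N}\,dx\,dy+\rho_N\int_{\R^N}v\varphi\,dx
\end{align*}
converge absolutely, and the symmetry in $x,y$ gives $\cE_L(v,\varphi)=\int_{\R^N}vL_\Delta\varphi\,dx$. A function $u\in L^\infty(\R^N)$ is a \emph{weak solution} of \eqref{DP} if $u=0$ in $\R^N\setminus\Omega$ and $\cE_L(u,\varphi)=\int_\Omega f\varphi\,dx$ for all $\varphi\in C_c^\infty(\Omega)$. Pointwise statements about $u$ refer to a suitable representative.

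Finally, $\phi_\eps\geq0$ is a standard mollifier supported in $\overline{B_\eps}$, and $v_\eps:=v*\phi_\eps$. If $v\in L^1_0(\R^N)$, then $v_\eps\in C^\infty(\R^N)\cap L^1_0(\R^N)$ and, by Fubini's theorem,
\begin{align}\label{moll}
L_\Delta v_\eps(y)=(v*L_\Delta\phi_\eps)(y)=\cE_L(v,\phi_\eps(y-\cdot))\qquad\text{for }y\in\R^N.
\end{align}

\section{An approximate mean value formula}\label{mv:sec}

For $r\in(0,1)$ and $v\in L^1_0(\R^N)$, define
\begin{align*}
T_rv:=k_r*v,\qquad k_r(z):=\frac{1}{\sigma_N\max\{|z|,r\}^N}.
\end{align*}
In polar coordinates,
\begin{align}\label{polar}
T_rv(x)=\frac{1}{N|B_r|}\int_{B_r(x)}v\,dy+\int_r^\infty\int_{S_1}v(x+s\omega)\,d\mu(\omega)\,\frac{ds}{s}.
\end{align}
The kernel $k_r$ is Lipschitz and $\|\nabla k_r\|_{L^1(\R^N)}=\int_r^\infty Ns^{-2}\,ds=N/r$. Hence, if $v$ is also bounded,
\begin{align}\label{lip}
|T_rv(x)-T_rv(y)|\leq N\|v\|_\infty\frac{|x-y|}{r}\qquad\text{for }x,y\in\R^N.
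\end{align}

This section is devoted to the following precise form of \eqref{mv:intro}.

\begin{proposition}\label{mv:prop}
Let $\Omega$ be any bounded open set, $f\in L^\infty(\Omega)$, and let $u\in L^\infty(\R^N)$ be a weak solution of \eqref{DP}. Then $u\in C(\Omega)$ and, with $C_0:=N+4+|b_N|$,
\begin{align}\label{mv}
\big|\,|\ln r|\,u(x)-T_ru(x)\big|\leq C_0\big(\|u\|_\infty+\|f\|_\infty\big)
\end{align}
for all $x\in\Omega$ and $r\in(0,1)$ with $r\leq d(x)$.
\end{proposition}

We start with a one-sided version for smooth functions.

\begin{lemma}\label{cone:lem}
Let $v\in C^1(\R^N)\cap L^1_0(\R^N)$ be bounded from below, $x\in\R^N$, $r\in(0,1)$, and $a>v(x)-\inf v$. There is $y\in B_r(x)$ such that $v(y)\leq v(x)$ and
\begin{align*}
\tfrac12L_\Delta v(y)+T_rv(y)\leq|\ln r|\,v(x)+b_Nv(y)+a.
\end{align*}
\end{lemma}

\begin{proof}
The function $v+\frac ar|\cdot-x|$ attains its minimum over $\R^N$ at some point $y$. Comparing with its value at $x$, we get $v(y)\leq v(x)$ and $|y-x|<r$. Comparing with its value at $y+z$, we get
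\begin{align}\label{cone}
v(y)-v(y+z)\leq\frac ar|z|\qquad\text{for all }z\in\R^N.
\end{align}
Since $\frac{c_N}{2}=\frac1{\sigma_N}$ and $\int_{B_1}k_r\,dz=|\ln r|+\frac1N$, definition \eqref{L:def} can be rewritten as
\begin{align*}
\tfrac12L_\Delta v(y)+T_rv(y)=(|\ln r|+b_N)\,v(y)+\frac{1}{\sigma_N}\int_{B_r}\big(v(y)-v(y+z)\big)\Big(\frac{1}{|z|^N}-\frac{1}{r^N}\Big)\,dz.
\end{align*}
By \eqref{cone}, the last term is at most $\frac{a}{r\sigma_N}\int_{B_r}|z|^{1-N}dz=a$. As $v(y)\leq v(x)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mv:prop}]
By linearity we may assume that $\|u\|_\infty+\|f\|_\infty=1$. Let $r\in(0,1)$ and $r+\eps<d(x)$. Then $|u_\eps|\leq1$ in $\R^N$ and, by \eqref{moll}, $|L_\Delta u_\eps|\leq1$ in $B_r(x)$. For $v=\pm u_\eps$, estimate \eqref{lip} and Lemma~\ref{cone:lem} with $a=3$ give
\begin{align*}
T_rv(x)\leq T_rv(y)+N\leq|\ln r|\,v(x)+C_0.
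\end{align*}
Now let $\eps\to0$. Since $T_ru$ is continuous, $T_ru_\eps=(T_ru)*\phi_\eps\to T_ru$ pointwise. Thus \eqref{mv} holds whenever $x$ is a Lebesgue point of $u$ and $r<d(x)$.

In particular, for $0<r'<r<1$, the continuous functions $T_ru/|\ln r|$ and $T_{r'}u/|\ln r'|$ differ by at most $2C_0/|\ln r|$ almost everywhere, hence everywhere, in the open set $\{d>r\}$. So $T_ru/|\ln r|$ converges locally uniformly in $\Omega$ as $r\to0$, and its limit is a continuous representative of $u$. For this representative, \eqref{mv} extends to every $x$ with $d(x)>r$ by continuity in $x$, and then to $r=d(x)$ by continuity in $r$.
\end{proof}

\section{The optimal boundary bound}\label{bd:sec}

The geometry of $\Omega$ enters only through the quantity
\begin{align*}
\theta(x_0,s):=\mu\big(\{\omega\in S_1:x_0+s\omega\in\Omega\}\big),\qquad x_0\in\partial\Omega,\ s>0.
\end{align*}

\begin{lemma}\label{half:lem}
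If $\Omega$ is as in Theorem~\ref{main:thm}, then $\theta(x_0,s)\leq\frac12+C_1s$ for all $x_0\in\partial\Omega$ and $s>0$, where $C_1$ depends only on $N$ and $\delta$.
\end{lemma}

\begin{proof}
Write the center of the exterior ball as $x_0+\delta\nu$ with $\nu\in S_1$. If $x_0+s\omega\in\Omega$, then $|s\omega-\delta\nu|>\delta$, that is, $\omega\cdot\nu<\frac{s}{2\delta}$. These directions form a hemisphere together with the band $\{0\leq\omega\cdot\nu<\frac{s}{2\delta}\}$, whose measure is at most $C(N)s/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Assume again that $\|u\|_\infty+\|f\|_\infty=1$, and take the representative of $u$ which is continuous in $\Omega$ and zero elsewhere. The function
\begin{align*}
m(t):=\sup\{|u(x)|:d(x)\leq e^{-t}\},\qquad t\geq0,
\end{align*}
is nonincreasing, with values in $[0,1]$.

Let $x\in\Omega$ with $r:=d(x)=e^{-t}<1$, and choose $x_0\in\partial\Omega$ with $|x-x_0|=r$. By \eqref{mv} and \eqref{lip},
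\begin{align*}
t\,|u(x)|\leq C_0+N+|T_ru(x_0)|.
\end{align*}
For $s\leq1$, we have $|u|\leq m(|\ln s|)$ on the sphere $\partial B_s(x_0)$, and $u=0$ on the part of this sphere outside $\Omega$. The radii $s>1$ contribute at most $|\Omega|/\sigma_N$ to \eqref{polar}. Therefore, by Lemma~\ref{half:lem},
\begin{align*}
|T_ru(x_0)|\leq\frac1N+\frac{|\Omega|}{\sigma_N}+\int_r^1\theta(x_0,s)\,m(|\ln s|)\,\frac{ds}{s}
\leq\frac1N+\frac{|\Omega|}{\sigma_N}+C_1+\frac12\int_0^tm(\tau)\,d\tau.
\end{align*}
So there is $A=A(N,\delta,|\Omega|)>0$ such that
\begin{align}\label{F:def}
|u(x)|\leq\frac{F(t)}{t}\quad\text{whenever }d(x)=e^{-t}<1,\qquad\text{where }F(t):=A+\frac12\int_0^tm(\tau)\,d\tau.
\end{align}

Because $m$ is nonincreasing, so is its average over $(0,t)$, and hence so is $F(t)/t$. Thus \eqref{F:def} implies that $m(t)\leq F(t)/t$ for all $t>0$, which is \eqref{gronwall:intro}. The function $F$ is Lipschitz, and almost everywhere
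\begin{align*}
\big(t^{-\frac12}F(t)\big)'=\tfrac12\,t^{-\frac32}\big(t\,m(t)-F(t)\big)\leq0.
\end{align*}
It follows that
\begin{align*}
m(t)\leq\frac{F(t)}{t}\leq\frac{F(1)}{\sqrt t}\leq\frac{A+1}{\sqrt t}\qquad\text{for }t\geq1.
\end{align*}
This proves \eqref{main:est} when $d(x)\leq0.1$. For the remaining $x$ it holds because $|u|\leq1$. Finally, $u$ is continuous in $\Omega$, tends to zero at $\partial\Omega$ by \eqref{main:est}, and vanishes outside $\Omega$. Hence $u\in C(\R^N)$.
\end{proof}

\begin{remark}
Suppose, instead of the exterior sphere condition, that $\theta(x_0,s)\leq1-\beta+g(s)$ for all $x_0\in\partial\Omega$ and $s\in(0,1)$, where $\beta\in(0,1)$, $g\geq0$, and $\int_0^1g(s)\frac{ds}{s}<\infty$. The same proof, with $F(t)=A+(1-\beta)\int_0^tm$, shows that $t^{\beta-1}F(t)$ is nonincreasing, and so $|u|\leq C\ell^\beta(d)$. This covers every bounded Lipschitz domain with some $\beta>0$, and every bounded $C^{1,\alpha}$ domain with $\beta=\frac12$.
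\end{remark}

\section{Applications}\label{app:sec}

\subsection{A global modulus of continuity}

\begin{corollary}
Under the hypotheses of Theorem~\ref{main:thm}, there is $C=C(N,\delta,|\Omega|)$ such that
\begin{align*}
|u(x)-u(y)|\leq C\big(\|u\|_\infty+\|f\|_\infty\big)\,\ell^{\frac12}(|x-y|)\qquad\text{for all }x\neq y\text{ in }\R^N.
\end{align*}
\end{corollary}

\begin{proof}
We may assume that $\|u\|_\infty+\|f\|_\infty=1$ and $r:=|x-y|<\frac1{20}$. If $d(x)\geq r$ and $d(y)\geq r$, then \eqref{mv} and \eqref{lip} give $|u(x)-u(y)|\leq(2C_0+N)\ell(r)$, and $\ell(r)\leq\ell^{\frac12}(r)$. Otherwise both distances are less than $2r$, and we use \eqref{main:est} together with $\ell(2r)\leq2\ell(r)$.
\end{proof}

\subsection{The Hopf-type lemma}

\begin{proof}[Proof of Theorem~\ref{hopf:thm}]
Here $d(x):=\dist(x,\R^N\setminus B)$. Fix $R=e^{-t_0}<1$ such that the radius of $B$ is at least $2R$, and let $\kappa:=1+|b_N|$. For $t\geq t_0$, write $r=e^{-t}$ and set
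\begin{align*}
m(t):=\inf\{v(x):d(x)>r\},\qquad G(t):=\inf_BT_rv.
\end{align*}
The function $m$ is nonnegative and nonincreasing. Moreover, $G(t)\geq G(t_0)>0$, because $v\geq0$ is nontrivial and $k_r(y-z)\geq k_R(y-z)\geq c(1+|z|)^{-N}$ for $y\in B$ and $z\in\R^N$.

Let $d(x)>r+\eps$ and apply Lemma~\ref{cone:lem} to $v_\eps$ with $a=v_\eps(x)+\eps$. The resulting point $y$ satisfies $\overline{B_\eps(y)}\subset B$, so $L_\Delta v_\eps(y)\geq0$ by \eqref{moll}, and $T_rv_\eps(y)=((T_rv)*\phi_\eps)(y)\geq G(t)$. As $0\leq v_\eps(y)\leq v_\eps(x)$, we obtain $G(t)\leq(t+\kappa)v_\eps(x)+\eps$. Letting $\eps\to0$ and taking the infimum over $x$,
\begin{align}\label{h1}
(t+\kappa)\,m(t)\geq G(t).
\end{align}

Next we bound $G$ from below. Given $y\in B$, let $\nu\in S_1$ point from $y$ to the center of $B$ (any $\nu$ will do if $y$ is the center), so that $B_R(y+R\nu)\subset B$. If $\omega\in S_1$, $h:=\omega\cdot\nu>0$, and $0<s<Rh$, then
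\begin{align*}
d(y+s\omega)\geq R-|s\omega-R\nu|\geq\frac{R^2-|s\omega-R\nu|^2}{2R}=sh-\frac{s^2}{2R}>\frac{sh}{2}.
\end{align*}
Hence $v(y+s\omega)\geq m(\tau)$ with $\tau:=\ln\frac{2}{sh}$. The range $\frac{2r}{h}<s<Rh$ corresponds to $t_0+\ln\frac{2}{h^2}<\tau<t$, and so
\begin{align*}
\int_r^\infty v(y+s\omega)\,\frac{ds}{s}\geq\int_{t_0}^tm(\tau)\,d\tau-m(t_0)\ln\frac{2}{h^2}.
\end{align*}
(If the range is empty, the right-hand side is nonpositive.) We integrate over the hemisphere $\{\omega\cdot\nu>0\}$, on which $\ln h$ is integrable. By \eqref{polar}, there is a constant $A$, independent of $y$ and $t$, such that
\begin{align}\label{h2}
G(t)\geq F(t):=\frac12\int_{t_0}^tm(\tau)\,d\tau-A.
\end{align}

By \eqref{h1}, $m(t)\geq G(t_0)/(t+\kappa)$. This is not integrable at infinity, so $F(t_1)>0$ for some $t_1>t_0$. By \eqref{h1} and \eqref{h2}, $2(t+\kappa)F'\geq F$ almost everywhere, that is, $(t+\kappa)^{-\frac12}F(t)$ is nondecreasing. Consequently,
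\begin{align*}
m(t)\geq\frac{F(t)}{t+\kappa}\geq\frac{F(t_1)}{\sqrt{t_1+\kappa}}\,\frac{1}{\sqrt{t+\kappa}}\qquad\text{for }t\geq t_1.
\end{align*}
For $x\in B$, the claim follows from $v(x)\geq m(t)$ with $t=\max\{t_1,\ln\frac{2}{d(x)}\}$.
\end{proof}

\subsection{Optimality of the exponent}

Theorems~\ref{main:thm} and~\ref{hopf:thm} combine to give a two-sided estimate.

\begin{corollary}
Let $\Omega$ be a ball, $0\leq f\in L^\infty(\Omega)$, and let $u\not\equiv0$ be a bounded nonnegative weak solution of \eqref{DP}. Then $C^{-1}\ell^{\frac12}(d)\leq u\leq C\ell^{\frac12}(d)$ in $\Omega$ for some $C>1$.
\end{corollary}

Such a solution exists for $f=1$ in every ball of radius less than $e^{\rho_N/2}$. This is a consequence of \cite[Corollary 1.9]{CW19} and \cite[Theorem 1.1]{CS24}, as observed in \cite[Section 5.1]{HLS}. For this torsion function, the corollary is the estimate of \cite[Theorem 1.2]{HLS}.

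\begin{thebibliography}{99}

\bibitem{BRSS}
A.~Biswas, S.~Roy, A.~Sen, and L.~Sharma.
H\"older regularity and Harnack inequality for the logarithmic Laplacian.
Preprint, arXiv:2608.07315, 2026.

\bibitem{CS24}
H.~A. Chang-Lara and A.~Salda\~na.
Classical solutions to integral equations with zero order kernels.
\emph{Math. Ann.} 389 (2024), 1463--1515.

\bibitem{CW19}
H.~Chen and T.~Weth.
The Dirichlet problem for the logarithmic Laplacian.
\emph{Comm. Partial Differential Equations} 44 (2019), 1100--1139.

\bibitem{Eke74}
I.~Ekeland.
On the variational principle.
\emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{HLS}
V.~Hern\'andez-Santamar\'ia, L.~F. L\'opez R\'ios, and A.~Salda\~na.
Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian.
\emph{Discrete Contin. Dyn. Syst.} 45 (2025); arXiv:2401.18033.

\bibitem{JKW}
S.~Jarohs, M.~Kassmann, and T.~Weth.
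Continuity of solutions to equations with weakly singular nonlocal operators.
arXiv:2311.15337, 2023.

\bibitem{KM17}
M.~Kassmann and A.~Mimica.
Intrinsic scaling properties for nonlocal operators.
\emph{J. Eur. Math. Soc.} 19 (2017), 983--1011.

\bibitem{KM14}
P.~Kim and A.~Mimica.
Green function estimates for subordinate Brownian motions: stable and beyond.
\emph{Trans. Amer. Math. Soc.} 366 (2014), 4383--4422.

\bibitem{Sen}
A.~Sen.
Fine boundary regularity and Pohozaev identity for the logarithmic Laplacian.
Preprint, arXiv:2612.12497, 2026.

\bibitem{Sil06}
L.~Silvestre.
H\"older estimates for solutions of integro-differential equations like the fractional Laplace.
\emph{Indiana Univ. Math. J.} 55 (2006), 1155--1174.

\end{thebibliography}

\end{document}
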